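\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\renewcommand{\H}{\mathcal H}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{A Canonical Holomorphic Disc for Planar Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 49Q22, 30E25}
\keywords{Optimal transportation, Monge-Amp\`ere equations, holomorphic discs}

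\begin{abstract}
Consider quadratic cost transport between uniform densities on a smooth convex planar domain and a smooth Jordan domain. Rakshit and Sen showed that the map is smooth up to the boundary exactly when a certain holomorphic boundary problem has a regular monotone solution. We prove that, once monotonicity is dropped, this problem has exactly one solution for every such pair of domains. The transport is continuous if and only if this solution is monotone. The criterion extends to arbitrary convex sources and rectifiable targets, where we also show that every discontinuity is detected by the Hilbert transform of a single parametrization of the target boundary. For smooth domains we find the sharp H\"older exponents that force smoothness, and we determine when continuity is stable.
\end{abstract}
\maketitle

\section{Introduction}

The problem of Monge and Kantorovich is to rearrange one mass distribution into another as cheaply as possible. For the quadratic cost and an absolutely continuous source, Brenier \cite{Br} proved that the cheapest rearrangement is unique and is the gradient of a convex function.

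The regularity of this map depends on the shape of the target. Caffarelli \cite{C1} proved interior regularity for convex targets and showed that the map can otherwise be discontinuous. For boundary regularity between convex domains see Delano\"e \cite{De}, Caffarelli \cite{C2} and Chen-Liu-Wang \cite{CLW}. Perturbations of the convex case were studied by Chen-Figalli \cite{CF}, Jhaveri \cite{Jh} and Miura-Otto \cite{MO}. In the plane, Figalli \cite{F1} and McCann-Rakshit \cite{MR} described the discontinuity set in terms of the potential, and Chodosh-Jain-Lindsey-Panchev-Rubinstein \cite{CJ} gave a curvature condition that forces discontinuity.

Throughout, $\Omega=\{(x,y)\}$ is a bounded convex planar domain and $\Lambda=\{(p,q)\}$ is a Jordan domain with rectifiable boundary and the same area. We write $T$ for the optimal transport map between their uniform densities. We call $T$ \emph{continuous} if it has a continuous representative on the open set $\Omega$.

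The closest earlier work is that of Rakshit and Sen \cite{RS}. Let the domains be smooth and let $\alpha=(x,y)$ parametrize $\partial\Omega$. By \cite[Theorem 1.2]{RS}, $T$ is a smooth map of the closures if and only if $\partial\Lambda$ has a regular parametrization $\beta=(p,q)$ for which $\zeta=x+iq$ is a regular positively oriented Jordan curve and, with $\eta=p+iy$,
\begin{equation}\label{eq:moments}
\oint\eta\,\zeta^j\,d\zeta=0\qquad(j=0,1,2,\ldots).
\end{equation}
They also obtain necessary conditions for continuity \cite[Theorem 1.5]{RS} and, when $\Omega$ is a disk, a variational characterization of it \cite[Section 8]{RS}. Three questions remain.
\begin{enumerate}[label=\Roman*.]
\item Does the boundary problem have a solution for every target, and is the solution unique?
\item Is there a boundary test that detects every discontinuous transport from a convex source?
\item How regular is a continuous transport at the boundary, and when is continuity stable?
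\end{enumerate}

We first restate \eqref{eq:moments} on the unit disc $\D$, whose boundary we denote by $\T$. Maps $X=(x,y)$ and $Y=(p,q)$ from $\D$ to $\R^2$ form a \emph{conjugate pair} if $\zeta=x+iq$ and $\eta=p+iy$ are holomorphic. A \emph{monotone parametrization} of a Jordan curve is a continuous, weakly order preserving map of $\T$ onto it of degree one. A conjugate pair \emph{spans} $\Lambda$ if $Y$ is continuous on $\overline\D$ and $\beta=Y|_\T$ is a monotone parametrization of $\partial\Lambda$. The boundary values of $X$ are then
\[
\alpha=J\H\beta+c,\qquad c\in\R^2,
\]
where $J$ is rotation by $\pi/2$ and $\H$ is the Hilbert transform. An \emph{attached disc} is a spanning pair with $\alpha(t)\in\partial\Omega$ for almost every $t$. We call it \emph{monotone} if $\alpha$ agrees almost everywhere with a monotone parametrization of $\partial\Omega$.

By the Riemann mapping theorem, the parametrizations in \cite[Theorem 1.2]{RS} give smooth monotone attached discs. Every smooth attached disc satisfies \eqref{eq:moments}, but we allow $\alpha$ to move backwards along $\partial\Omega$. With this freedom the problem always has one and only one solution.

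\begin{thm}\label{thm:main}
Let $\Omega$ be a smooth bounded convex domain and let $\Lambda$ be a smooth Jordan domain of the same area. There is exactly one attached disc $(X,Y)$, up to automorphisms of $\D$. It has the following properties.
\begin{enumerate}
\item If $\partial\Omega$ has positive curvature, or if the disc is monotone, then $X,Y\in C^\infty(\overline\D)$ and the boundary correspondence is strictly oblique: $\tau(\alpha)\cdot\beta'>0$, where $\tau$ is the unit tangent of $\partial\Omega$.
\item $T$ is continuous if and only if the disc is monotone. In that case $T=Y\circ X^{-1}$.
\item $T$ extends to a smooth diffeomorphism of the closures if and only if the disc is monotone and $\alpha'$ never vanishes.
\end{enumerate}
\end{thm}

For example, when $\Omega$ is the unit disk, every smooth target of area $\pi$ determines a smooth function $\theta$ through $\alpha=e^{i\theta}$. The transport is continuous if and only if $\theta'\ge0$, and it is smooth up to the boundary if and only if $\theta'>0$.

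Existence and the continuity criterion need no smoothness.

\begin{thm}\label{thm:rough}
Let $\Omega$ be any bounded convex domain and let $\Lambda$ be a Jordan domain with rectifiable boundary and the same area. An attached disc exists, and the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $T$ is continuous.
\item Some attached disc is monotone.
\item Every attached disc is monotone.
\item No pair spanning $\Lambda$ has $X(\D)$ contained in a compact subset of $\Omega$.
\end{enumerate}
When these hold, the attached disc is unique up to automorphisms and $T=Y\circ X^{-1}$.
\end{thm}

Thus a discontinuity can always be certified by one parametrization of $\partial\Lambda$ satisfying a strict inequality. For the unit disk the theorem gives
\[
\inf_{\beta,\,c}\|\H\beta-c\|_{L^\infty(\T)}\le1,
\]
with equality if and only if $T$ is continuous. The infimum is over monotone parametrizations $\beta$ of $\partial\Lambda$ and $c\in\R^2$. This is an $L^\infty$ counterpart of the $L^1$ principle in \cite[Section 8]{RS}.

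The next two results answer the third question.

\begin{thm}\label{thm:gap}
Let $\Omega,\Lambda$ be as in Theorem \ref{thm:main} and let $T$ be continuous. Then $T^{-1}\in C^{1/2}(\overline\Lambda)$, and its restriction to $\partial\Lambda$ is smooth. If $T\in C^\gamma(\overline\Omega)$ for some $\gamma>1/3$, or $T^{-1}\in C^\gamma(\overline\Lambda)$ for some $\gamma>1/2$, then $T$ is a smooth diffeomorphism of the closures. All three exponents are sharp.
\end{thm}

The exponent $1/2$ was found earlier by Mooney-Rakshit \cite{MoR} for convex domains with convex holes removed.

\begin{cor}\label{cor:stable}
Fix a smooth bounded convex $\Omega$, and give the smooth Jordan domains of area $|\Omega|$ the $C^\infty$ topology. Let $\mathcal C$ be the set of targets with continuous transport, and let $\mathcal R$ be the set of those for which $T$ is a smooth diffeomorphism of the closures. Then $\mathcal C$ is the closure of $\mathcal R$, and $\mathcal R$ is the interior of $\mathcal C$.
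\end{cor}

Openness of $\mathcal R$ also follows from \cite[Theorem 1.6]{RS}. The corollary adds that continuity is never stable outside $\mathcal R$.

We do not prove uniqueness of the attached disc when a boundary is nonsmooth and $T$ is discontinuous. The convexity of $\Omega$ is needed for the identity $T=Y\circ X^{-1}$; see Remark \ref{rem:nonconvex}.

\subsection{Minimal Lagrangian Diffeomorphisms}
The graph of a smooth transport is a minimal Lagrangian surface with boundary on the torus $\partial\Omega\times\partial\Lambda$. The idea of finding it as a holomorphic disc by the continuity method is due to Wolfson \cite{W}, who used a curvature condition on the pair of domains to avoid the complex tangents of the torus. Urbas \cite{U} gave a counterexample to the resulting existence theorem for diffeomorphisms. Theorem \ref{thm:main} shows that for a uniformly convex source the disc exists and avoids the complex tangents for every smooth target. What can fail is that it is a graph. Our use of positive intersections to obtain uniqueness and embeddedness goes back to Gromov \cite{Gr} and McDuff \cite{McD}. Conjugate pairs and mixed coordinates are taken from \cite{RS}.

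Section \ref{sec:prelim} collects background. Section \ref{sec:reg} treats boundary regularity of attached discs, Section \ref{sec:unique} their uniqueness and Section \ref{sec:exist} their existence. Theorems \ref{thm:main} and \ref{thm:rough} are proved in Section \ref{sec:char}. Theorem \ref{thm:gap} and Corollary \ref{cor:stable} are proved in Section \ref{sec:sharp}, together with examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brenier potentials}
Write $T=\nabla u$ and $v(P)=\sup_{\xi\in\Omega}(\xi\cdot P-u(\xi))$ for $P\in\R^2$. Monge-Amp\`ere equations are understood in the Alexandrov sense. We use the following facts \cite{C1,F2}.
\begin{enumerate}[label=(B\arabic*)]
\item $\partial v(\R^2)\subset\overline\Omega$ and $\det D^2v=1_\Lambda$ in $\R^2$. In $\Omega$ we have $\det D^2u\ge1$, with equality if $\partial u(\Omega)\subset\overline\Lambda$. The extreme points of $\partial u(\xi)$, $\xi\in\Omega$, lie in $\overline\Lambda$.
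\item In two dimensions, $\det D^2w\ge1$ implies strict convexity and $\det D^2w=1$ implies smoothness.
\end{enumerate}
Hence $\nabla v$ is a smooth diffeomorphism of $\Lambda$ onto an open subset of $\Omega$, and $v$ is differentiable wherever it has a subgradient in $\Omega$. Moreover $T$ is continuous if and only if $\partial u(\Omega)\subset\overline\Lambda$. In that case $T:\Omega\to\Lambda$ is a smooth diffeomorphism with inverse $\nabla v$.

\subsection{Harmonic maps and complex analysis}
We use these classical results.
\begin{enumerate}[label=(C\arabic*)]
\item (Courant-Lebesgue \cite{Co}.) If a smooth map on $\D$ has finite Dirichlet integral, each point of $\T$ is surrounded by arbitrarily small circular crosscuts whose images are arbitrarily short. There are two standard consequences. An orientation preserving diffeomorphism of $\D$ onto a Jordan domain with finite Dirichlet integral extends continuously, with monotone boundary values. Monotone parametrizations of uniformly convergent Jordan curves are equicontinuous if they satisfy a three point condition and their harmonic extensions have bounded Dirichlet integrals.
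\item (Rad\'o-Kneser-Choquet \cite{Du}.) The harmonic extension of a monotone parametrization of $\partial\Omega$ is an orientation preserving diffeomorphism of $\D$ onto $\Omega$.
\item (Chirka \cite{Ch1}.) A holomorphic map $\D\to\C^2$ that extends continuously to an open arc of $\T$, and maps it into a smooth totally real surface, is smooth up to that arc.
\item (See \cite{Ch2}.) A compact analytic subset of $\D^2$ is finite. An isolated zero of a holomorphic map $\D^2\to\C^2$ has positive local degree.
\end{enumerate}

\subsection{Conjugate pairs}
For a conjugate pair the map
\[
F=X-iJY=(\zeta,-i\eta):\D\to\C^2
\]
is holomorphic. With $z=re^{it}$, the Cauchy-Riemann equations read
\begin{equation}\label{eq:CR}
DY=\cof DX,\qquad\text{that is,}\qquad rX_r=-JY_t,\quad rY_r=-JX_t.
\end{equation}
They are preserved by separate translations of $X$ and $Y$ and by a common rotation. They imply $|DX|=|DY|$ and $\det DX=\det DY$. So if the pair is $C^1$ on $\overline\D$, the curves $\alpha$ and $\beta$ enclose the same signed area.

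We write $\nu$ and $\tau=J\nu$ for the outer unit normal and the unit tangent of $\partial\Omega$, and $\nu^*,\tau^*$ for those of $\partial\Lambda$. At a corner of $\Omega$, $\nu$ is any supporting normal.

\begin{lem}\label{lem:basic}
Let $(X,Y)$ be an attached disc.
\begin{enumerate}
\item $\int_\D|DX|^2\le\sup_\Omega|\xi|\cdot\operatorname{length}(\partial\Lambda)$.
\item $X$ is a proper map from $\D$ into $\Omega$.
\item There is $c_0>0$ such that, for each $\xi\in\partial\Omega$ with normal $\nu$,
\begin{equation}\label{eq:hopf}
\nu\cdot(\xi-X(re^{it}))\ge c_0(1-r).
\end{equation}
\item $\tau(\alpha)\cdot\beta'\ge c_0$ almost everywhere. In particular $\beta$ is a homeomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
As the Poisson integral of $\alpha$, the map $X$ takes values in $\overline\Omega$. By \eqref{eq:CR},
\[
\int_{|z|<r}|DX|^2=-\int_0^{2\pi}X\cdot JY_t\,dt,
\]
and $Y_t$ is the Poisson integral of the measure $d\beta$. This gives (1). Hence $\alpha\in H^{1/2}\subset\mathrm{VMO}$, so the mean of $|\alpha-X(z)|$ against harmonic measure at $z$ tends to zero as $|z|\to1$ (see \cite{BN}). Therefore $\dist(X(z),\partial\Omega)\to0$.

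If $X$ touched $\partial\Omega$ at an interior point of $\D$, some $\nu\cdot X$ would be constant. Its conjugate $\tau\cdot Y$ would then be constant too, which is impossible. This proves (2), and (3) follows from Harnack's inequality.

For almost every $t$ we have $X(re^{it})\to\alpha(t)$ and $Y_t(re^{it})\to\beta'(t)$ as $r\to1$. Since
\begin{equation}\label{eq:radial}
\partial_r(\nu\cdot X)=r^{-1}\tau\cdot Y_t,
\end{equation}
applying \eqref{eq:hopf} with $\xi=\alpha(t)$ gives (4).
\end{proof}

\begin{lem}\label{lem:param}
Let $w$ be a smooth locally convex solution of $\det D^2w=1$ in $\Lambda$ with bounded gradient. There is a spanning pair with finite Dirichlet integral such that $Y:\D\to\Lambda$ is a diffeomorphism and $X=\nabla w\circ Y$.
\end{lem}

\begin{proof}
Uniformizing the metric $D^2w$ gives an orientation preserving diffeomorphism $Y$ from $\D$ or $\C$ onto $\Lambda$ with $DY^TD^2w\,DY=(\det DY)I$. This says that $X=\nabla w\circ Y$ satisfies $DX=\cof DY$. So $\zeta$ and $\eta$ are holomorphic, and Liouville's theorem excludes $\C$. Finally,
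\[
\int_\D|DY|^2=\int_\Lambda\Delta w\le\sup|\nabla w|\cdot\operatorname{length}(\partial\Lambda).
\]
Here we applied the divergence theorem on the images of concentric circles under a Riemann map, which are no longer than $\partial\Lambda$. Now use (C1).
\end{proof}

\section{Boundary Regularity of Attached Discs}\label{sec:reg}

In this section both boundaries are smooth and $(X,Y)$ is an attached disc. We do not yet know that $X$ is continuous on $\overline\D$. Let $\mathcal K(t)$ be its cluster set at $e^{it}$, a compact connected subset of $\partial\Omega$, and write $\tau^*(t)=\tau^*(\beta(t))$.

\subsection{Oblique points}

\begin{lem}\label{lem:weak}
We have $\tau(\xi)\cdot\tau^*(t_0)\ge0$ for every $t_0$ and every $\xi\in\mathcal K(t_0)$.
\end{lem}

\begin{proof}
Otherwise the measure $\tau(\xi)\cdot d\beta$ is nonpositive near $t_0$. By \eqref{eq:radial} and the Poisson formula, $\partial_r(\nu(\xi)\cdot X)\le C(1-r)$ near $e^{it_0}$. For $r>r_0$ and $t$ near $t_0$, inequality \eqref{eq:hopf} at radius $r_0$ then gives
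\[
\nu(\xi)\cdot(\xi-X(re^{it}))\ge c_0(1-r_0)-C(1-r_0)^2.
\]
The right side is positive for $r_0$ near $1$, so $\xi\notin\mathcal K(t_0)$.
\end{proof}

Call $t$ \emph{regular} if $\tau(\xi)\cdot\tau^*(t)>0$ for some $\xi\in\mathcal K(t)$.

\begin{lem}\label{lem:smooth}
If $t_0$ is regular, then $F$ is smooth up to the boundary near $e^{it_0}$, and $\tau(\alpha)\cdot\beta'\ge c_0$ there.
\end{lem}

\begin{proof}
Let $M=\{\xi-iJP:\xi\in\partial\Omega,\ P\in\partial\Lambda\}$. Its tangent plane is spanned by $\tau$ and $-iJ\tau^*$, whose complex determinant is $-i\,\tau\cdot\tau^*$. So $M$ is totally real exactly where $\tau\cdot\tau^*\ne0$.

We claim that the cluster set of $F$ at $e^{it_0}$ is a single point. Otherwise, being connected, it contains infinitely many totally real points of $M$. By (C1) there are crosscuts $C_n$, cutting off regions $U_n$ that shrink to $e^{it_0}$, such that $F(C_n)$ converges to a point $Z_*$. Choose a totally real cluster value $Z\ne Z_*$. Choose $R,\varepsilon>0$ so that $|Z-Z_*|>2R$ and $\dist^2(\cdot,M)-\varepsilon|\cdot|^2$ is plurisubharmonic on $B_{2R}(Z)$.

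Pick $z_n\in U_n$ with $|F(z_n)-Z|<R/2$. The function
\[
\dist^2(F,M)-\varepsilon|F-F(z_n)|^2
\]
is subharmonic on $V_n=\{z\in U_n:|F(z)-F(z_n)|<R\}$. It is positive at $z_n$, because $X(z_n)\in\Omega$. For large $n$, the closure of $V_n$ misses $C_n$ and $\dist^2(F,M)<\varepsilon R^2$ on $U_n$. The function then has nonpositive upper limits at all points of $\partial V_n$. This contradicts the maximum principle and proves the claim.

By upper semicontinuity of cluster sets, all $t$ near $t_0$ are regular. So $F$ extends continuously to an arc, and (C3) applies. The inequality follows from Lemma \ref{lem:basic}(4).
\end{proof}

\subsection{The local mixed domain}
Fix any $t_0$ and rotate so that $\tau^*(t_0)=(0,1)$. By Lemma \ref{lem:basic}(4), $dq\ge c\,dt$ as measures on an arc around $t_0$. Write $z=e^{it_0+w}$ with $w=\rho+is$. By the Poisson formula,
\[
\Rea\partial_w\zeta=q_s\ge c>0\quad\text{on a box }\ \mathcal B=\{-\delta<\rho<0,\ |s|<\delta\}.
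\]
Integrating along segments gives
\begin{equation}\label{eq:univalent}
|\zeta(w)-\zeta(w')|\ge c|w-w'|\qquad(w,w'\in\mathcal B).
\end{equation}
Thus $\eta=f(\zeta)$ for a holomorphic function $f$ on the mixed domain $D=\zeta(\mathcal B)$.

\subsection{Excluding complex tangents}
The idea is that at a non-regular point $f$ vanishes to second order, while $\Ima f$ is a positive harmonic function on a domain too large to allow this.

\begin{prop}\label{prop:reg}
Suppose $t_0$ is not regular. Then the curvature of $\partial\Lambda$ vanishes at $\beta(t_0)$, the curvature of $\partial\Omega$ vanishes at some point of $\mathcal K(t_0)$, and the disc is not monotone.
\end{prop}

\begin{proof}
\emph{Step 1: Normalization.} Use the coordinates above. Since $\mathcal K(t_0)$ is connected, either $\tau=(1,0)$ on all of it or $\tau=(-1,0)$ on all of it. The symmetry $(y,q,z)\mapsto(-y,-q,\bar z)$ exchanges these cases, so assume the first. Translate so that $\beta(t_0)=0$ and $\mathcal K(t_0)\subset\{y=0\}$. Then $\Omega\subset\{y>0\}$, so $\Ima f>0$ in $D$.

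For $\rho$ near $0$, the level set $\{q=0\}$ in $\mathcal B$ is a graph over $\rho$ that tends to $w=0$. Along it $dx/d\rho=|\nabla q|^2/q_s>0$. So $x$ increases to a limit, which we translate to $0$. Then $(0,0)\in\mathcal K(t_0)$, the domain $D$ contains an interval $(-\varepsilon,0)$ of the real axis, and \eqref{eq:univalent} gives
\begin{equation}\label{eq:lower}
|\zeta(w)|\ge c|w|\quad\text{on }\mathcal B.
\end{equation}

Near the origin write $\partial\Omega=\{y=B(x)\}$ and $\partial\Lambda=\{p=A(q)\}$. The functions $A,B$ and their first derivatives vanish at $0$, and $B$ is convex. Take $\varepsilon$ small. By \eqref{eq:lower}, a sequence in $D$ converging to $x+iq\in\partial D\cap B_\varepsilon$ comes from points of $\mathcal B$ that are near $w=0$ and approach $\{\rho=0\}$. Since the coordinate $y$ tends to $0$ as $w\to0$, along such a sequence $X\to(x,B(x))$ and $Y\to(A(q),q)$. Together with Lemma \ref{lem:weak}, this gives
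\begin{equation}\label{eq:bdry}
f=A(q)+iB(x),\qquad A'(q)+B'(x)\ge0\qquad\text{on }\partial D\cap B_\varepsilon.
\end{equation}

\emph{Step 2: $D$ contains no wide sector.} Suppose $A$ and $B$ both vanish to order at least $k$ at $0$. By \eqref{eq:lower} and \eqref{eq:bdry}, the holomorphic function $\eta/\zeta^k$ on $\mathcal B$ is $O(|w|^{-k})$, and its cluster values at boundary points other than $0$ are uniformly bounded. By the Phragm\'en-Lindel\"of principle it is bounded. Thus $|f|\le C|\zeta|^k$ in $D$.

On the other hand, suppose $D$ contains a truncated sector of opening $\vartheta$ with vertex $0$. Mapping the sector to a half disc and applying the Hopf lemma gives $\Ima f\ge c|\zeta|^{\pi/\vartheta}$ on its bisector. Therefore
\begin{equation}\label{eq:angle}
\vartheta\le\pi/k.
\end{equation}

\emph{Step 3: Both curvatures vanish.} Suppose $(A''(0),B''(0))\ne(0,0)$. Then $g=A'(q)+B'(x)$ has nonzero gradient at $0$. For small $\varepsilon$, the set $H=\{g<0\}\cap B_\varepsilon$ is connected and contains a truncated sector of opening $3\pi/4$. It misses $\partial D$ by \eqref{eq:bdry}. On the interval $(-\varepsilon,0)$ we have $g=B'(x)\le0$, so this interval lies in $\overline H$ and in the open set $D$. Hence $H\subset D$, which contradicts \eqref{eq:angle} with $k=2$.

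\emph{Step 4: The disc is not monotone.} If it were, $X$ would be continuous on $\overline\D$, and both $x(t)$ and $q(t)$ would be nondecreasing near $t_0$. Then $xq\ge0$ on $\partial D\cap B_\varepsilon$. Since $D$ contains $(-\varepsilon,0)$, it would contain the quadrant $\{x<0,\ q>0\}\cap B_\varepsilon$. But Step 3 allows $k=3$ in \eqref{eq:angle}, a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:unique}

Both boundaries are again smooth. Fix regular $2\pi$-periodic positive parametrizations $\gamma$ of $\partial\Omega$ and $\Gamma$ of $\partial\Lambda$, with tangent angles $a$ and $b$. Both angles increase by $2\pi$ over a period, and $a$ is nondecreasing. Assume $0\in\Omega$.

Let $(X_j,Y_j)$, $j=1,2$, be attached discs. By Proposition \ref{prop:reg} and Lemma \ref{lem:smooth}, both are smooth near the boundary points lying over $\{b'\ne0\}$. Define the coincidence set
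\[
\mathcal Z=\{t:\ b'(t)\ne0,\ \alpha_1\circ\beta_1^{-1}(\Gamma(t))=\alpha_2\circ\beta_2^{-1}(\Gamma(t))\}.
\]
For a unit vector $e$, let $t_1,\ldots,t_N$ be the points in one period where $\Gamma'$ is parallel to $\pm e$. By Sard's theorem, for almost every $e$ there are finitely many of them and $b'(t_i)\ne0$ for all $i$. Call such $e$ \emph{generic}. For generic $e$,
\begin{equation}\label{eq:umlauf}
\sum_i\sgn b'(t_i)=2.
\end{equation}

\begin{lem}\label{lem:link}
For generic $e$, at least one $t_i$ belongs to $\mathcal Z$.
\end{lem}

\begin{proof}
Suppose not. For $c=\pm\varepsilon e$ consider
\[
\Phi_c(z,z')=\bigl(X_1(z)-X_2(z'),\ Y_1(z)-Y_2(z')-c\bigr),\qquad(z,z')\in\D^2.
\]
We will show that for small $\varepsilon$ its zero set is compact and
\begin{equation}\label{eq:degree}
\deg\Phi_{\varepsilon e}+\deg\Phi_{-\varepsilon e}=2.
\end{equation}
This is a contradiction. Indeed, $\Phi_c$ is holomorphic when its components are ordered as $(x,q,p,y)$, which is an odd permutation of $(x,y,p,q)$. So (C4) gives $\deg\Phi_c\le0$.

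The proof of \eqref{eq:degree} is topological. After composing with orientation preserving homeomorphisms of $\overline\D$, we may assume $\beta_1=\beta_2=\Gamma$.

\emph{Step 1: Angles.} On a thin annulus $r_0\le|z|<1$ write $X_j=R_j\gamma(\theta_j)$, with $R_j\to1$ as $|z|\to1$. By Lemma \ref{lem:weak} and compactness we may assume $\cos(a(\theta_j)-b(t))>-1/2$ there. So the lifts $\theta_j$ can be chosen with $|a(\theta_j)-b(t)|<2\pi/3$. It follows that $\theta_j-t$ is single valued and $|\theta_1-\theta_2|<2\pi$, also in the limit at the boundary. Near the points $e^{it_i}$ the $\theta_j$ are continuous up to the boundary, and by assumption
\[
0<|\theta_1(e^{it_i})-\theta_2(e^{it_i})|<2\pi.
\]

\emph{Step 2: A model.} Choose a smooth periodic function $\delta_0$ whose sign at each $t_i$ is that of $\theta_1-\theta_2$. Let $\delta$ be a small positive multiple of $\delta_0$, and define homeomorphisms $\overline\D\to\overline\Omega$ by
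\[
\widetilde X_1(re^{it})=r\gamma(t+\delta(t)),\qquad\widetilde X_2(re^{it})=r\gamma(t).
\]
Deform $X_j$ to $\widetilde X_j$ by interpolating the radius and the angle linearly on the annulus. Extend this homotopy to $|z|\le r_0$ with values in the convex set $\Omega$, and leave $Y_j$ unchanged.

We check that, for small $\varepsilon$, zeros of $\Phi_c$ cannot escape to the boundary during the homotopy. The deformed maps are uniformly proper, so $z$ and $z'$ would both tend to $\T$. Their limits would satisfy $\Gamma(t)-\Gamma(t')=c$. For small $\varepsilon$ this forces $t$ and $t'$ to be close to the same $t_i$. There the difference of the two angles stays in a compact subset of $(0,2\pi)$ or of $(-2\pi,0)$ throughout the homotopy. So the first component of $\Phi_c$ does not vanish. Hence the zero sets lie in a fixed compact set, and we may compute the degree with the $\widetilde X_j$.

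\emph{Step 3: The degree of the model.} Put $G_j=Y_j\circ\widetilde X_j^{-1}$. In the variables $\xi=\widetilde X_1(z)$ and $\xi'=\widetilde X_2(z')$ the map is $(\xi-\xi',G_1(\xi)-G_2(\xi')-c)$. Its degree equals that of $G_1-G_2-c$ on $\Omega$. This is the winding number about $c$ of the curve
\[
\Gamma(t)-\Gamma(t+\delta(t))=-\delta(t)V(t),\qquad V(t)=\int_0^1\Gamma'(t+s\delta(t))\,ds.
\]
Since $\delta$ is small, $V$ is $C^1$ close to $\Gamma'$. So $V$ is parallel to $\pm e$ exactly at points $t_i'$ near the $t_i$. At $t_i'$ we have $\delta\ne0$, and $(\arg V)'$ has the sign of $b'(t_i)$.

Take $\varepsilon<\min_i|\delta(t_i')V(t_i')|$. The winding numbers about $\varepsilon e$ and $-\varepsilon e$ count the signed crossings of the two rays $\{se:s>\varepsilon\}$ and $\{se:s<-\varepsilon\}$. These crossings occur exactly at the $t_i'$, with signs $\sgn b'(t_i)$. Now \eqref{eq:umlauf} gives \eqref{eq:degree}.
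\end{proof}

\begin{prop}\label{prop:unique}
For smooth domains, any two attached discs differ by an automorphism of $\D$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:link}, $b(\mathcal Z)$ has positive measure. Since $b$ is Lipschitz, so does $\mathcal Z$. Let $t_*\in\mathcal Z$ be a point of density, and rotate so that $\Gamma'(t_*)$ is a positive multiple of $(0,1)$.

Near the corresponding boundary point, each disc is a graph $\eta=f_j(\zeta)$ over a mixed domain $\{x<\varphi_j(q)\}$. Here $\varphi_j$ is smooth and $f_j$ is smooth up to the boundary. For $t\in\mathcal Z$ near $t_*$ the two discs have the same boundary values of $\zeta$ and $\eta$. So $f_1-f_2$ is holomorphic on the Lipschitz domain $\{x<\min(\varphi_1,\varphi_2)\}$ and vanishes on a boundary set of positive length. By the theorem of F. and M. Riesz, $f_1=f_2$ near this point.

The maps $F_j$ are proper into the tube $\Omega+i\R^2$, so their images are irreducible analytic curves \cite{Ch2}. They share an open piece, so they coincide. By properness, injectivity of $\beta_j$ and \eqref{eq:univalent}, each point of this piece close to the boundary has only one preimage under $F_j$. Thus $F_1$ and $F_2$ are both normalizations of the same curve, and they differ by an automorphism.
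\end{proof}

\section{Existence}\label{sec:exist}

\subsection{Compactness}

\begin{lem}\label{lem:compact}
Let convex domains $\Omega_n$ converge to $\Omega$ in the Hausdorff distance. Let the Jordan curves $\partial\Lambda_n$ have bounded lengths and converge uniformly, as parametrized curves, to $\partial\Lambda$. Up to automorphisms and a subsequence, attached discs for $(\Omega_n,\Lambda_n)$ converge locally uniformly to an attached disc for $(\Omega,\Lambda)$. If $\Omega_n=\Omega$ and the discs are monotone, so is the limit.
\end{lem}

\begin{proof}
Impose a three point condition on $\beta_n$. By Lemma \ref{lem:basic}(1) and (C1), a subsequence converges uniformly to a monotone parametrization $\beta$ of $\partial\Lambda$. The constants $X_n(0)$ are bounded, so along a subsequence $\alpha_n=J\H\beta_n+X_n(0)$ converges in $L^2$ and almost everywhere. The limit $\alpha$ lies in $\partial\Omega$ almost everywhere.

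If the $\alpha_n$ are monotone, Helly's theorem shows that $\alpha$ has a nondecreasing degree one lift. Since $\alpha$ is nonconstant and belongs to $H^{1/2}$, this lift has no jumps.
\end{proof}

\subsection{The linearized problem}

\begin{lem}\label{lem:open}
Let the domains be smooth. Suppose an attached disc is smooth on $\overline\D$ and $F'$ has no zero in $\overline\D$. Then every target of the same area that is sufficiently $C^\infty$ close to $\Lambda$ has an attached disc that is $C^1$ close to $F$.
\end{lem}

\begin{proof}
Let $\varrho$ and $\varrho^*$ be smooth functions equal to the signed distances near $\partial\Omega$ and $\partial\Lambda$. As in \cite[Section 7]{RS}, we add a scalar unknown $c$ and consider
\[
(F,c)\longmapsto(\varrho(\alpha),\ \varrho^*(\beta)-c)\in C^{1,1/2}(\T)^2,
\]
for $F$ holomorphic and of class $C^{1,1/2}(\overline\D)$. This map is $C^1$, jointly with the parameter $\varrho^*\in C^4$. We construct a bounded right inverse of its differential. That is, we solve
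\begin{equation}\label{eq:lin}
\nu\cdot\dot X=f_1,\qquad\nu^*\cdot\dot Y-\dot c=f_2\qquad\text{on }\T.
\end{equation}

Write $\alpha'=\lambda\tau$ and $\beta'=\mu\tau^*$. By Lemma \ref{lem:basic}(4), $\mu>0$ and $\omega=\tau\cdot\beta'>0$. The function $\lambda$ may change sign. Since $izF'=\alpha'-iJ\beta'$ on $\T$, every variation $\dot F=\dot X-iJ\dot Y$ satisfies
\begin{equation}\label{eq:ident}
\nu\cdot zF'=\omega,\qquad\Rea\det(izF',\dot F)=\mu\,\nu^*\cdot\dot Y-\lambda\,\nu\cdot\dot X.
\end{equation}

Since $F'$ has no zeros, there is a holomorphic $G$, smooth on $\overline\D$, with $\det(F',G)=1$. To find it, solve this equation in the disc algebra, approximate the solution by polynomials, and divide by the resulting determinant. We look for $\dot F=zh_1F'+h_2G$, so that $\det(izF',\dot F)=izh_2$.

Choose $\dot c$ so that $\mu(f_2+\dot c)-\lambda f_1$ has mean zero. The Schwarz integral then gives holomorphic functions $h_2$ and $h_1$ with
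\[
\Rea(izh_2)=\mu(f_2+\dot c)-\lambda f_1,\qquad
\omega\Rea h_1=f_1-\nu\cdot\Rea(h_2G)\qquad\text{on }\T.
\]
The second equation and the first identity in \eqref{eq:ident} give $\nu\cdot\dot X=f_1$. The second identity then gives the other equation in \eqref{eq:lin}.

By the implicit function theorem, for each nearby target we get a nearby pair with $\alpha\subset\partial\Omega$ and with $\beta$ parametrizing the parallel curve at signed distance $c$ from the target boundary. The curves $\alpha$ and $\beta$ enclose the same signed area $|\Omega|$. Hence $c=0$.
\end{proof}

\subsection{The continuity method}

\begin{prop}\label{prop:exist}
An attached disc exists for every bounded convex $\Omega$ and every Jordan domain $\Lambda$ with rectifiable boundary and the same area.
\end{prop}

\begin{proof}
First let both boundaries be smooth and let $\partial\Omega$ have positive curvature. By Section \ref{sec:reg}, every attached disc is then smooth on $\overline\D$ with $\beta'\ne0$. Call a disc \emph{embedded} if
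\[
Q(z,z')=\int_0^1F'(z'+s(z-z'))\,ds=\frac{F(z)-F(z')}{z-z'}
\]
has no zero in $\overline\D\times\overline\D$. This means that $F$ is an injective immersion.

Join $\Lambda_0=\Omega$ to $\Lambda_1=\Lambda$ by a smooth path $\Lambda_\sigma$ of smooth Jordan domains, dilated to have area $|\Omega|$. Let $I$ be the set of $\sigma\in[0,1]$ for which an embedded attached disc exists. Taking $X=Y$ to be a Riemann map onto $\Omega$ shows $0\in I$. By Lemma \ref{lem:open}, $I$ is open.

To see that $I$ is closed, let $\sigma_n\in I$ converge. By Lemma \ref{lem:compact}, the embedded discs $F_n$ subconverge to an attached disc $F$. Its function $Q$ has no zero on the boundary of $\D^2$, for three reasons:
\begin{itemize}
\item $X(\D)\subset\Omega$, while $X(\T)\subset\partial\Omega$;
\item $\beta$ is injective;
\item $\beta'\ne0$.
\end{itemize}
By (C4), any zero of $Q$ in $\D^2$ is therefore isolated and has positive degree. It would persist as a zero of $Q_n$ for large $n$, which is impossible. So $F$ is embedded and $I=[0,1]$.

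In general, approximate $\Omega$ by smooth domains of positive curvature. Approximate $\partial\Lambda$ by the images of concentric circles under a Riemann map, dilated so that the areas match. These curves have bounded length, and Lemma \ref{lem:compact} applies.
\end{proof}

\section{Characterization of Continuous Optimal Transport}\label{sec:char}

In this section the domains are as in Theorem \ref{thm:rough}.

\subsection{Rigidity of continuous transport}
Suppose $T$ is continuous. Lemma \ref{lem:param} with $w=v$ gives a spanning pair $(X_0,Y_0)$ with $X_0=\nabla v\circ Y_0$. The map $X_0$ is an orientation preserving diffeomorphism onto $\Omega$ with finite Dirichlet integral. By (C1), $(X_0,Y_0)$ is a monotone attached disc.

\begin{prop}\label{prop:rigid}
Suppose $T$ is continuous. Every spanning pair with $X(\D)\subset\Omega$ equals $(X_0,Y_0)$ up to an automorphism of $\D$.
\end{prop}

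\begin{proof}
The function $v\circ Y$ is subharmonic, since $v$ is convex and $Y$ is harmonic. We estimate the total mass $\mathfrak m$ of its Laplacian from both sides. Its circular integrals $m(r)=\int_0^{2\pi}v(Y(re^{it}))\,dt$ are convex in $\log r$ and continuous up to $r=1$, so
\[
\mathfrak m=\lim_{r\to1}\frac{m(1)-m(r)}{\log(1/r)}.
\]

The map $\gamma=\alpha_0\circ\beta_0^{-1}\circ\beta$ is a monotone parametrization of $\partial\Omega$, and $\gamma(t)\in\partial v(\beta(t))$. The subgradient inequality, \eqref{eq:CR} and an integration by parts give
\[
m(1)-m(r)\le\int_0^{2\pi}\gamma\cdot(\beta-Y(re^{it}))\,dt=\int_r^1\frac{d\rho}{\rho}\int_\T\det(X(\rho e^{it}),d\gamma).
\]
Since $\Omega$ is convex and contains $X(\D)$, the inner integral is at most $\int_\T\det(\gamma,d\gamma)=2|\Omega|$. Hence $\mathfrak m\le2|\Omega|$.

On $U=Y^{-1}(\Lambda)$ we have $\det D^2v(Y)=1$, and $Y$ has degree one over $\Lambda$. Therefore
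\[
\mathfrak m\ge\int_U\tr(DY^TD^2v\,DY)\ge2\int_U|\det DY|\ge2\int_U\det DY=2|\Lambda|.
\]
So equality holds throughout. This means $\det DY\ge0$ and $DY^TD^2v\,DY=(\det DY)I$ on $U$. The real analytic function $\det DY$ is nonzero on a dense set. It follows that $D(\nabla v\circ Y)=\cof DY=DX$ on $U$.

On a component $U_0$ of $U$ we thus have $X=\nabla v\circ Y+c$. The map $Y:U_0\to\Lambda$ is proper and has positive degree, so it is onto. Hence $\Omega+c\subset\Omega$, and $c=0$. At a point of $\partial U_0\cap\D$ we would have $Y\in\partial\Lambda$ and so $X\in\partial\Omega$, which is excluded. Thus $U_0=\D$.

Consequently $F=F_0\circ g$ with $g=Y_0^{-1}\circ Y$. Since $F_0$ is a holomorphic embedding, $g$ is holomorphic. It is proper of degree one, so it is an automorphism.
\end{proof}

\subsection{A certificate for discontinuity}
The next construction uses the fact that a function on $\Lambda$ can be modified on one side of a jump of $T$ without losing local convexity.

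\begin{prop}\label{prop:cert}
If $T$ is not continuous, some spanning pair has $X(\D)$ contained in a compact subset of $\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: A chord that leaves the target.} By Section \ref{sec:prelim} there is $\xi\in\Omega$ such that $\Sigma=\partial u(\xi)$ is not contained in $\overline\Lambda$. By (B1), $\Sigma$ is not a point. It is disjoint from $\Lambda$, because $v$ is affine on $\Sigma$ and strictly convex in $\Lambda$.

We may assume that $\Sigma$ is a segment. Indeed, suppose it has interior. Then $\partial\Sigma$ is a Jordan curve different from $\partial\Lambda$, so it has a point outside $\overline\Lambda$. On a small disc about that point, $\nabla v$ is continuous, nonconstant and takes values in $\Omega$. It therefore takes uncountably many values. Only countably many $\xi$ have $|\partial u(\xi)|>0$, so one of these values gives a segment.

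Normalize so that $\xi=0$, $v\ge0$ and $\Sigma=\{v=0\}=[p_-,p_+]\times\{0\}$. Here $p_-<0<p_+$, the endpoints lie in $\overline\Lambda$, and $0\notin\overline\Lambda$. Let $Z=\{v<h\}$. For small $h>0$, the set $\overline Z\cap\{p=0\}$ misses $\overline\Lambda$ and $2\,\partial v(Z)\subset\Omega$. Put $\Lambda_\pm=\Lambda\cap Z\cap\{\pm p>0\}$.

\emph{Step 2: A local gain.} Solve
\[
\det D^2\phi=1_{\Lambda_-}\ \text{ in }Z,\qquad\phi=h\ \text{ on }\partial Z.
\]
By comparison, $\phi\ge v$ and $\partial\phi(Z)\subset\partial v(Z)$. We claim that $\phi>v$ somewhere in $\Lambda_-$.

Otherwise $\partial\phi(Z)$ agrees with $\nabla v(\Lambda_-)$ up to a null set. But $\partial\phi(Z)$ contains a neighborhood of $0$. The open set $\nabla v(\Lambda_+)$ has $0$ in its closure and is disjoint from $\nabla v(\Lambda_-)$. This is a contradiction.

For small $\delta>0$, the function $\psi=h+(1+\delta)(\phi-h)-\delta$ still exceeds $v$ on a closed disc $E\subset\Lambda_-$, and $\psi<v$ on $\partial Z$. Define $w_1=\max(v,\psi)$ on $\Lambda_-$ and $w_1=v$ on the rest of $\Lambda$. Then $w_1$ is locally convex with subgradients in $\overline\Omega$. Almost everywhere it satisfies $\det D^2w_1\ge1$ in $\Lambda$ and $\det D^2w_1\ge(1+\delta)^2$ in $E$.

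\emph{Step 3: A global gain.} Let $w_2$ be the Brenier potential, with subgradients in $\overline\Omega$, that transports the constant density $k=|\Lambda|/|\Lambda\setminus E|>1$ on $\Lambda\setminus E$ to $1_\Omega$. Then $\det D^2w_2=k$ almost everywhere in $\Lambda\setminus E$.

The function $\sqrt{\det}$ is concave on nonnegative symmetric matrices. So for small $s>0$ there is $\varepsilon>0$ such that the Hessian of $(1-s)w_1+sw_2$ has determinant at least $(1+\varepsilon)^2$ almost everywhere in $\Lambda$. Dividing this function by $1+\varepsilon$ gives a locally convex $w_3$ with $\det D^2w_3\ge1$. Its subgradients lie in the compact convex set $K=\overline\Omega/(1+\varepsilon)\subset\Omega$.

\emph{Step 4: A solution.} Exhaust $\Lambda$ by open sets $O_j\Subset\Lambda$. Consider the locally convex functions $w$ on $\Lambda$ that have subgradients in $K$, satisfy $\det D^2w\ge1$, and equal $w_3$ outside $O_j$. This class is locally uniformly bounded and is closed under maxima and locally uniform limits. It is also closed under replacing $w$, in a small disc in $O_j$, by the solution of $\det D^2=1$ with the same boundary values. Indeed, the replacement is larger, so its subgradients remain in $K$. The supremum of the class therefore solves $\det D^2w=1$ in $O_j$.

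Subtract constants and let $j\to\infty$ along a subsequence. We obtain a locally convex solution on $\Lambda$ with gradient in $K$. It is smooth by (B2), and Lemma \ref{lem:param} gives the required pair.
\end{proof}

\subsection{Proofs of the characterizations}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Existence is Proposition \ref{prop:exist}, and it shows that (c) implies (b).

Assume (b). By (C2), $X$ is an orientation preserving diffeomorphism onto $\Omega$. By \eqref{eq:CR}, the derivative of $Y\circ X^{-1}$ is $(\det DX)(DX\,DX^T)^{-1}$, which is symmetric and positive with determinant one. Since $\Omega$ is convex, $Y\circ X^{-1}$ is the gradient of a strictly convex function. Thus $Y$ is injective and orientation preserving with boundary values $\beta$, so its image is $\Lambda$. By Brenier's theorem $T=Y\circ X^{-1}$, which gives (a).

Proposition \ref{prop:rigid} shows that (a) implies (c), (d) and uniqueness. Proposition \ref{prop:cert} shows that (d) implies (a).
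\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are Propositions \ref{prop:exist} and \ref{prop:unique}. Part (1) follows from Proposition \ref{prop:reg} and Lemma \ref{lem:smooth}. Part (2) follows from Theorem \ref{thm:rough}.

For (3), let the disc be monotone and write $\alpha'=\lambda\tau$ with $\lambda\ge0$. By \eqref{eq:CR},
\begin{equation}\label{eq:jac}
\det DX=\det DY=\lambda\,\tau\cdot\beta'\quad\text{on }\T.
\end{equation}
If $\lambda>0$, then $X$ and $Y$ are diffeomorphisms of the closures, and so is $T$. Conversely, if $T$ is smooth on $\overline\Omega$, then the disc is monotone by (2). Since $T\circ\alpha=\beta$ and $\beta'\ne0$, we get $\alpha'\ne0$.
\end{proof}

\begin{rem}\label{rem:nonconvex}
For a nonconvex source, a monotone attached disc need not be optimal. Take the arcs $s\mapsto e^{is}$ and $s\mapsto ie^{(i-k)s}/(i-k)$ for $0\le s\le3\pi/2$, with $k$ large. Their tangents have positive scalar product. Extend $\zeta$ and $\eta$ holomorphically in $s$. On a thin neighborhood of the interval, $X$ and $Y$ are then orientation preserving diffeomorphisms onto smooth Jordan domains of equal area. The chords joining the endpoints of the two arcs have scalar product $-1/k+O(k^{-2})<0$. So $Y\circ X^{-1}$ is not a monotone map and is not optimal.
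\end{rem}

\section{Sharp Boundary Regularity and Stability}\label{sec:sharp}

\subsection{H\"older exponents}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Theorem \ref{thm:main} the disc is monotone and smooth, and $\beta$ is regular. So the boundary values $\alpha\circ\beta^{-1}$ of $T^{-1}$ are smooth.

Put $m=(\zeta+\eta)/2$ and $W=(\eta-\zeta)/2$. Then $d=\det DX=|m'|^2-|W'|^2$ is positive in $\D$. Since $F'\ne0$ on $\overline\D$, we get $|m'|\ge c$. The Schwarz-Pick lemma for $W'/m'$ gives $d\ge c(1-r)$. By \eqref{eq:jac} we also have $d\ge c\lambda(t)-C(1-r)$. Together these give
\begin{equation}\label{eq:d}
d(re^{it})\ge c\,(\lambda(t)+1-r).
\end{equation}
On $\T$ we have $|Y_r|=\lambda$, so
\begin{equation}\label{eq:Y}
|Y(re^{it})-\beta(t)|\le C\bigl(\lambda(t)(1-r)+(1-r)^2\bigr)\le Cd^2.
\end{equation}
Therefore $|DT^{-1}|\le C/d\le C\dist(\cdot,\partial\Lambda)^{-1/2}$, which gives $T^{-1}\in C^{1/2}(\overline\Lambda)$.

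If $T$ is not a smooth diffeomorphism of the closures, then $\lambda(t_0)=0$ for some $t_0$. Since $\lambda\ge0$, this zero is at least double. Hence
\[
|\alpha(t)-\alpha(t_0)|\le C|t-t_0|^3,\qquad|\beta(t)-\beta(t_0)|\ge c|t-t_0|,
\]
and $T\notin C^\gamma(\overline\Omega)$ for $\gamma>1/3$. Along the radius ending at $e^{it_0}$, estimates \eqref{eq:Y} and \eqref{eq:hopf} give
\[
|Y-\beta(t_0)|\le C(1-r)^2,\qquad|X-\alpha(t_0)|\ge c_0(1-r).
\]
So $T^{-1}\notin C^\gamma(\overline\Lambda)$ for $\gamma>1/2$. Sharpness follows from Example \ref{ex:family} below.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
The set $\mathcal C$ is closed by Lemma \ref{lem:compact} and Theorem \ref{thm:main}(2). The set $\mathcal R$ is open by Lemma \ref{lem:open} and Theorem \ref{thm:main}(3), since the condition $\lambda>0$ is open in $C^1$. It remains to show that each $\Lambda\in\mathcal C\setminus\mathcal R$ is a limit of targets in $\mathcal R$ and also of targets outside $\mathcal C$.

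Write $\alpha=\gamma\circ\theta$, with $\gamma$ a regular parametrization of $\partial\Omega$. Then $\theta$ is smooth, $\theta'\ge0$, and $\theta'$ has a zero. Put
\[
\theta_\varepsilon(t)=(1-\varepsilon)\theta(t)+\varepsilon t,\qquad
\alpha_\varepsilon=\gamma\circ\theta_\varepsilon,\qquad
\beta_\varepsilon=J\H\alpha_\varepsilon+Y(0).
\]
As $\varepsilon\to0$, $\beta_\varepsilon\to\beta$ in $C^\infty$. So for small $|\varepsilon|$, the curve $\beta_\varepsilon$ bounds a smooth Jordan domain $\Lambda_\varepsilon$ of area $|\Omega|$, and $(\alpha_\varepsilon,\beta_\varepsilon)$ are the boundary values of its attached disc. For $\varepsilon>0$ we have $\theta_\varepsilon'>0$, so $\Lambda_\varepsilon\in\mathcal R$. For $\varepsilon<0$ the derivative $\theta_\varepsilon'$ is negative somewhere, so $\Lambda_\varepsilon\notin\mathcal C$.
\end{proof}

\subsection{Examples}
Let $\Omega$ be the unit disk, let $\alpha$ be any smooth monotone parametrization of the circle, and put $\beta=J\H\alpha$. The Hopf lemma and \eqref{eq:radial} give $\tau\cdot\beta'>0$. As in the proof of Theorem \ref{thm:rough}, $Y\circ X^{-1}$ is the gradient of a strictly convex function on $\Omega$. Hence $\beta(t)\ne\beta(t')$ whenever $\alpha(t)\ne\alpha(t')$. On an arc where $\alpha$ is constant, $\beta$ is injective because $\tau\cdot\beta'>0$. So $\beta$ bounds a smooth Jordan domain of area $\pi$ with continuous transport.

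In particular, if $\alpha$ is constant on an arc, then $T$ is continuous in $\Omega$ but has no continuous extension to $\overline\Omega$, although both domains are smooth.

\begin{ex}[An exact threshold]\label{ex:family}
Let $\alpha_a(t)=e^{i(t-a\sin t)}$ and $\beta_a=J\H\alpha_a$. There is $a_0>1$ such that $\beta_a$ bounds a real analytic Jordan domain of area $\pi$ for $0\le a<a_0$. By Theorem \ref{thm:main}, the transport from the unit disk is smooth up to the boundary for $a<1$ and discontinuous for $1<a<a_0$. For $a$ close to $1$, the monotone correspondence $\alpha_1\circ\beta_a^{-1}$ is strictly oblique. So the obliqueness tests of \cite{CJ,U} do not detect this discontinuity.

For $a=1$ the transport is continuous and is not smooth on $\overline\Omega$. We check that it belongs to $C^{1/3}(\overline\Omega)$. The function $\lambda=1-\cos t$ vanishes only at $t=0$. Near $z=1$ we may use $t$ and $n=1-|X|$ as coordinates, by the Hopf lemma. In these coordinates, \eqref{eq:d} gives $\partial_t\arg X\ge ct^2$, while $\partial_n\arg X$ is bounded. Hence
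\[
|t-t'|^3\le C\bigl(|\arg X-\arg X'|+|n-n'|\bigr).
\]
So $X^{-1}$ and $T=Y\circ X^{-1}$ are of class $C^{1/3}$. This target shows that none of the exponents in Theorem \ref{thm:gap} can be improved.
\end{ex}

\end{document}
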